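# When Distributed Robust Beamforming Attains the Capacity Region of MIMO Cognitive Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—Beamformers for multi-input multi-output (MIMO) cognitive radio (CR) networks are usually designed by local search, which guarantees only stationarity. This paper compares them with the best of all coding schemes. For any number of links, any channel matrices, and worst-case constraints protecting a primary user (PU), beamforming with interference treated as noise comes within an explicit gap of every point of the capacity region. For square invertible direct channels, the gap is at most $2\log_2(1+\sqrt{2\theta})$ bits per antenna. Here $\theta$ measures the products of outgoing, inverse direct, and incoming channel matrices. The gap is below $2.55$ bits per antenna when $\theta\le1$, whatever the signal-to-noise ratio or network size. It vanishes with $\theta$, and its growth as $\log\theta$ cannot be improved. This carries the optimality theorem of Geng, Naderializadeh, Avestimehr and Jafar from scalar gains to matrices, and it extends to uncertain CR-to-CR channels. A parallel pricing algorithm attains the guarantee for any weighted sum rate in polylogarithmically many rounds. The minimum total mean-square error (MSE) is also approximated globally, within a factor $1+2\theta$.

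## I. Introduction

In an underlay CR network, several multi-antenna links share a licensed band. They must limit the interference that they cause to one another and to a PU whose channels are poorly known. Zhang, Dall'Anese and Giannakis [1] modeled this uncertainty by norm balls, converted the worst-case PU constraints to linear matrix inequalities, and developed distributed algorithms for minimizing the total MSE. Related methods address the weighted sum rate [2], [3]. All of them guarantee stationary points. Global sum-rate maximization is NP-hard even with single antennas [4].

Two questions therefore remain. When can a distributed algorithm reach a globally good design? And when is beamforming itself the right architecture, given that receivers could decode interference and transmitters could align it with structured codes?

For two MIMO links, the capacity region is known to within a constant gap [5], and treating interference as noise achieves the sum capacity under low-interference conditions [6], [7]. For $K$ single-antenna links, the main result is due to Geng *et al.* [8]. Suppose that each direct gain is at least the product of the strongest incoming and the strongest outgoing cross gain. Then power control comes within $\log_2(3K)$ bits of the capacity region. This was extended to compound scalar channels in [9]. The extension to parallel channels in [10] concerns the sum of generalized degrees of freedom and requires an invertibility condition. The MIMO results of [11] also concern generalized degrees of freedom, for generic matrices with one strength level per transmitter-receiver pair.

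To our knowledge, no counterpart of [8] is available for arbitrary channel matrices. Its converse arranges the links in cycles and retains one interferer per receiver. With matrices, different interferers dominate different spatial directions, so no single cycle describes the bottleneck.

The present paper gives such a counterpart, together with an algorithm.

1. For every MIMO interference network, each point of the capacity region is within an explicit gap of a single beamforming design (Theorem 1). The gap is constant under a matrix form of the condition in [8] (Corollary 1).
2. The result also holds for uncertain CR-to-CR channels, a case left for future work in [1] (Theorem 2). For parallel channels, it gives the entire region without the invertibility condition of [10] (Corollary 2).
3. A parallel pricing iteration attains the guarantee in polylogarithmically many rounds, and protects the PU in every round (Theorem 3).
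4. For square invertible direct channels, the total MSE of [1] is minimized globally within a factor $1+2\theta$ (Theorem 4).

The converse starts with side information of the kind introduced by Etkin, Tse and Wang [12]. Its key step moves part of the receiver noise to the transmitters. This turns the multi-letter rate bound into a functional of the type studied by Anantharam, Jog and Nair [13], who unified the Brascamp–Lieb and entropy power inequalities. The passage from a stationary Gaussian to a global extremizer follows the Brascamp–Lieb literature [14], [15]. The algorithm rests on geodesic convexity [16] and is a matrix analogue of geometric programming for power control [17].

Section II states the model, and Section III proves the capacity results. Section IV develops the distributed designs. Section V shows the limits of the guarantees, and Section VI concludes. Two lemmas are proved in the Appendix.

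*Notation.* The superscript $\mathcal H$ denotes conjugate transpose, $\|\cdot\|$ is the Euclidean or spectral norm, and $\preceq$ is the semidefinite order, applied blockwise to tuples. Logarithms are natural unless marked otherwise. For a random vector in $\mathbb C^m$, $h(\cdot)$ is the differential entropy minus $m\log(\pi e)$, so that $\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)$ has entropy $\log\det\boldsymbol\Sigma$. A matrix applied to a block of $n$ channel uses acts on each use separately.

## II. System Model and Problem Formulation

Link $k\in\{1,\dots,K\}$ has $M_k$ transmit and $N_k$ receive antennas. Its receiver observes

$$
\mathbf y_k=\mathbf H_{k,k}\mathbf x_k+\mathbf z_k,\qquad \mathbf z_k=\sum_{j\ne k}\mathbf H_{k,j}\mathbf x_j+\mathbf n_k ,
$$

where the noise $\mathbf n_k\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ is independent over time. A *design* is a tuple $\mathbf Q=(\mathbf Q_1,\dots,\mathbf Q_K)$ of transmit covariances, with $\mathbf Q_k=\mathbf F_k\mathbf F_k^{\mathcal H}$ for the beamformer $\mathbf F_k$. The interference-plus-noise covariance is

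$$
\mathbf C_k(\mathbf Q):=\mathbf I+\sum_{j\ne k}\mathbf H_{k,j}\mathbf Q_j\mathbf H_{k,j}^{\mathcal H}.
$$

Gaussian codebooks, with interference treated as noise, achieve the rates

$$
\rho_k(\mathbf Q):=\log\det\big(\mathbf C_k(\mathbf Q)+\mathbf H_{k,k}\mathbf Q_k\mathbf H_{k,k}^{\mathcal H}\big)-\log\det\mathbf C_k(\mathbf Q).
$$

### A. Robust Interference Constraints

As in [1], the channel from transmitter $k$ to the PU lies within Frobenius distance $\epsilon_k$ of an estimate $\widehat{\mathbf G}_k$. The worst-case interference caused by link $k$ is

$$
\iota_k(\mathbf Q_k):=\max_{\|\mathbf G-\widehat{\mathbf G}_k\|_F\le\epsilon_k}\operatorname{Tr}\{\mathbf G\mathbf Q_k\mathbf G^{\mathcal H}\}.
$$

The feasible set $\mathcal Q$ consists of the designs with $\operatorname{Tr}\mathbf Q_k\le P_k$ that meet per-link limits $\iota_k(\mathbf Q_k)\le\iota_k^{\max}$, an aggregate limit $\sum_k\iota_k(\mathbf Q_k)\le\iota^{\max}$, or both. All limits are positive. Only the following properties will be used.

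- **(Q1)** $\mathcal Q$ is compact and convex, and contains a positive definite design.
- **(Q2)** If $\mathbf Q\in\mathcal Q$ and $\mathbf 0\preceq\mathbf Q'\preceq\mathbf Q$, then $\mathbf Q'\in\mathcal Q$.
- **(Q3)** $\mathbf Q_k\preceq P_k\mathbf I$ for every $\mathbf Q\in\mathcal Q$.

Hence the results also cover several PUs, per-antenna limits, and networks with no PU.

### B. Capacity Region

A code of length $n$ maps independent uniform messages to inputs $\mathbf x_k\in\mathbb C^{nM_k}$. It is admissible if the second-moment matrices of its inputs, averaged over time and messages, form a point of $\mathcal Q$. Encoders and decoders are otherwise arbitrary. The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable by admissible codes with vanishing error probability.

### C. Surrogate Rates and the Gap

For positive definite $\mathbf Q\in\mathcal Q$, define

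$$
r_k(\mathbf Q):=\log\det\mathbf Q_k-\log\det\mathbf C_k(\mathbf Q)+b_k,\qquad b_k:=\log\det\big(P_k^{-1}\mathbf I+\mathbf H_{k,k}^{\mathcal H}\mathbf H_{k,k}\big).
$$

Since $\mathbf C_k\succeq\mathbf I$, the first term of $\rho_k$ is at least

$$
\log\det(\mathbf I+\mathbf H_{k,k}\mathbf Q_k\mathbf H_{k,k}^{\mathcal H})=\log\det\mathbf Q_k+\log\det(\mathbf Q_k^{-1}+\mathbf H_{k,k}^{\mathcal H}\mathbf H_{k,k}).
$$

Together with (Q3), this gives

$$
r_k(\mathbf Q)\le\rho_k(\mathbf Q).\tag{1}
$$

Fix matrices $\overline{\mathbf C}_k$ with $\mathbf C_k(\mathbf Q)\preceq\overline{\mathbf C}_k$ throughout $\mathcal Q$. One choice is $\overline{\mathbf C}_k=\mathbf I+\sum_{l\ne k}P_l\mathbf H_{k,l}\mathbf H_{k,l}^{\mathcal H}$.

A positive definite design $\mathbf D$ is called *$t$-quiet*, for $t>0$, if

$$
\mathbf D/t\in\mathcal Q\quad\text{and}\quad\sum_{k\ne j}\mathbf H_{j,k}\mathbf D_k\mathbf H_{j,k}^{\mathcal H}\preceq t\,\mathbf I\quad\text{for all }j.\tag{2}
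$$

Every sufficiently small positive definite design is $t$-quiet. The associated gap is

$$
\delta_k:=\log\frac{\det(\overline{\mathbf C}_k+\mathbf H_{k,k}\mathbf D_k\mathbf H_{k,k}^{\mathcal H})}{\det\mathbf D_k}-b_k+N_k\log(1+2t)+(M_k-N_k)\log(1+t).\tag{3}
$$

The network is called *square* if every $\mathbf H_{k,k}$ is square and invertible. In that case, let

$$
\mathbf D_k^\circ:=\mathbf H_{k,k}^{-1}\overline{\mathbf C}_k\mathbf H_{k,k}^{-\mathcal H},\qquad\theta:=\min\{t:\mathbf D^\circ\text{ is }t\text{-quiet}\}.\tag{4}
$$

**Remark 1** *(Meaning of $\theta$).* The covariance $\mathbf D_k^\circ$ brings every stream of link $k$ to 0 dB against the interference bound $\overline{\mathbf C}_k$. The condition $\theta\le1$ says that these covariances are feasible and that, together, they stay below the noise at every unintended receiver.

For scalar channels with unit power limits, the condition of [8] reads

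$$
|H_{k,k}|^2\ge\max\Big\{1,\max_{j\ne k}|H_{j,k}|^2\Big\}\cdot\max\Big\{1,\max_{l\ne k}|H_{k,l}|^2\Big\},\tag{5}
$$

and it implies $\theta\le K^2$.

**Remark 2** *(Strong cross channels are allowed).* Interference enters $\theta$ through matrix products such as $\mathbf H_{j,k}\mathbf H_{k,k}^{-1}\mathbf H_{k,l}$, which can be far smaller than the products of the norms. For example, impose only unit power limits. Take $\mathbf H_{k,k}=\sqrt S\,\mathbf I_2$ and $\mathbf H_{j,k}=\sqrt S\,a_{j,k}\mathbf e_1\mathbf e_2^{\mathcal H}$, with $\sum_{k\ne j}|a_{j,k}|^2\le1$. Then $\theta\le1+2/S$, although the cross channels can be as strong as the direct ones.

## III. Beamforming Within a Gap of Capacity

### A. An Extremal Inequality

Two lemmas are needed. The first, proved in Appendix A, collects standard facts about geodesics of positive definite matrices; see, e.g., [16].

**Lemma 1.** *For positive definite $\mathbf Q,\mathbf Q'\in\mathcal Q$ and $\tau\in[0,1]$, let*

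$$
\mathbf Q_k(\tau):=\mathbf Q_k^{1/2}e^{\tau\mathbf S_k}\mathbf Q_k^{1/2},\qquad\mathbf S_k:=\log\big(\mathbf Q_k^{-1/2}\mathbf Q_k'\mathbf Q_k^{-1/2}\big).
$$

*Then $\mathbf Q(\tau)\in\mathcal Q$, and each $r_k(\mathbf Q(\tau))$ is concave in $\tau$. In a square network, $\operatorname{Tr}\{\mathbf C_k(\mathbf Q(\tau))(\mathbf H_{k,k}\mathbf Q_k(\tau)\mathbf H_{k,k}^{\mathcal H})^{-1}\}$ is convex in $\tau$.*

For $\mathbf u\in\mathbb C^m$, write $\mathcal D(\mathbf u)$ for its relative entropy with respect to $\mathcal{CN}(\mathbf 0,\mathbf I)$. Thus

$$
\mathcal D(\mathbf u)=-h(\mathbf u)+\mathbb E\|\mathbf u\|^2-m.\tag{6}
$$

The second lemma is a normalized form of the inequality of [13]. Appendix B gives a short proof.

**Lemma 2.** *Let $\mathbf u_1,\dots,\mathbf u_K$ be independent, with zero means and finite second moments. Let $a_k,c_j>0$, with $j$ ranging over a finite set, and suppose that*

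$$
\sum_k\mathbf B_{j,k}\mathbf B_{j,k}^{\mathcal H}\preceq\mathbf I\quad\text{for all }j,\qquad\sum_jc_j\mathbf B_{j,k}^{\mathcal H}\mathbf B_{j,k}\preceq a_k\mathbf I\quad\text{for all }k.
$$

*Let $\mathbf t_j$ be the sum of $\sum_k\mathbf B_{j,k}\mathbf u_k$ and an independent $\mathcal{CN}(\mathbf 0,\mathbf I-\sum_k\mathbf B_{j,k}\mathbf B_{j,k}^{\mathcal H})$ vector. Then*

$$
\sum_jc_j\mathcal D(\mathbf t_j)\le\sum_ka_k\mathcal D(\mathbf u_k).
$$

Now take arbitrary matrices $\mathbf A_{j,k}$ and positive weights $a_k,c_j$. Put $\mathbf T_j(\mathbf Q):=\mathbf I+\sum_k\mathbf A_{j,k}\mathbf Q_k\mathbf A_{j,k}^{\mathcal H}$ and

$$
F(\mathbf Q):=\sum_ka_k\log\det\mathbf Q_k-\sum_jc_j\log\det\mathbf T_j(\mathbf Q).
$$

The gradient of $F$ has blocks

$$
\boldsymbol\Lambda_k=a_k\mathbf Q_k^{-1}-\sum_jc_j\mathbf A_{j,k}^{\mathcal H}\mathbf T_j^{-1}\mathbf A_{j,k}.
$$

A positive definite $\mathbf Q\in\mathcal Q$ is *stationary* if

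$$
\sum_k\operatorname{Tr}\{\boldsymbol\Lambda_k(\mathbf Q_k'-\mathbf Q_k)\}\le0\quad\text{for all }\mathbf Q'\in\mathcal Q.\tag{7}
$$

By (Q2), $\mathbf Q_k$ may be decreased in any semidefinite direction, so (7) implies $\boldsymbol\Lambda_k\succeq\mathbf 0$. Since $F\to-\infty$ as any $\mathbf Q_k$ becomes singular, a maximizer of $F$ exists and is stationary.

**Proposition 1.** *Let $\mathbf Q$ be stationary for $F$. Let $\mathbf x_k\in\mathbb C^{nM_k}$ be independent, with zero means and finite entropies. Suppose that their time-averaged covariances $\boldsymbol\Sigma_k$ form a point of $\mathcal Q$. Then, for independent standard Gaussian noises $\mathbf n_j$,*

$$
\sum_ka_kh(\mathbf x_k)-\sum_jc_jh\Big(\sum_k\mathbf A_{j,k}\mathbf x_k+\mathbf n_j\Big)\le nF(\mathbf Q).
$$

*Proof:* Write $\mathbf T_j=\mathbf T_j(\mathbf Q)$ and $\mathbf s_j=\sum_k\mathbf A_{j,k}\mathbf x_k+\mathbf n_j$. Set

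$$
\mathbf u_k=\mathbf Q_k^{-1/2}\mathbf x_k,\qquad\mathbf t_j=\mathbf T_j^{-1/2}\mathbf s_j,\qquad\mathbf B_{j,k}=\mathbf T_j^{-1/2}\mathbf A_{j,k}\mathbf Q_k^{1/2}.
$$

Then $\mathbf I-\sum_k\mathbf B_{j,k}\mathbf B_{j,k}^{\mathcal H}=\mathbf T_j^{-1}$, which is the covariance of the noise in $\mathbf t_j$. Moreover,

$$
a_k\mathbf I-\sum_jc_j\mathbf B_{j,k}^{\mathcal H}\mathbf B_{j,k}=\mathbf Q_k^{1/2}\boldsymbol\Lambda_k\mathbf Q_k^{1/2}\succeq\mathbf 0.
$$

Both relations persist when the matrices act on $n$ channel uses, so Lemma 2 applies. By (6) and independence,

$$
\begin{aligned}
\mathcal D(\mathbf u_k)&=-h(\mathbf x_k)+n\log\det\mathbf Q_k+n\operatorname{Tr}\{\mathbf Q_k^{-1}(\boldsymbol\Sigma_k-\mathbf Q_k)\},\\
\mathcal D(\mathbf t_j)&=-h(\mathbf s_j)+n\log\det\mathbf T_j+n\sum_k\operatorname{Tr}\{\mathbf A_{j,k}^{\mathcal H}\mathbf T_j^{-1}\mathbf A_{j,k}(\boldsymbol\Sigma_k-\mathbf Q_k)\}.
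\end{aligned}
$$

Substituting in Lemma 2 yields

$$
\sum_ka_kh(\mathbf x_k)-\sum_jc_jh(\mathbf s_j)\le nF(\mathbf Q)+n\sum_k\operatorname{Tr}\{\boldsymbol\Lambda_k(\boldsymbol\Sigma_k-\mathbf Q_k)\}.
$$

The last sum is nonpositive by (7). ∎

### B. The Capacity Region

**Theorem 1.** *Consider any number of links, any antenna numbers, and any channel matrices. Let $\mathbf D$ be $t$-quiet. For every $(R_1,\dots,R_K)\in\mathcal C$, there is one design $\mathbf Q\in\mathcal Q$ such that*

$$
R_k\le r_k(\mathbf Q)+\delta_k\le\rho_k(\mathbf Q)+\delta_k\quad\text{for all }k.
$$

*Proof:* Take a sequence of admissible codes with rates $R_k$ and vanishing error probability. Center the inputs. This changes no mutual information, and by (Q2) their time-averaged covariances $\boldsymbol\Sigma$ remain in $\mathcal Q$.

*Step 1: side information.* Let $\mathbf v_k$ have independent $\mathcal{CN}(\mathbf 0,\mathbf D_k)$ blocks, independent of everything else, and put $\tilde{\mathbf x}_k:=\mathbf x_k+\mathbf v_k$. Fano's inequality gives

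$$
nR_k-o(n)\le I(\mathbf x_k;\tilde{\mathbf x}_k,\mathbf y_k)=h(\tilde{\mathbf x}_k)-n\log\det\mathbf D_k+h(\mathbf y_k\mid\tilde{\mathbf x}_k)-h(\mathbf z_k).
$$

The vector $\mathbf y_k-\mathbf H_{k,k}\tilde{\mathbf x}_k=\mathbf z_k-\mathbf H_{k,k}\mathbf v_k$ has time-averaged covariance $\mathbf C_k(\boldsymbol\Sigma)+\mathbf H_{k,k}\mathbf D_k\mathbf H_{k,k}^{\mathcal H}$. The Gaussian maximum-entropy bound and concavity of $\log\det$ therefore give

$$
nR_k-o(n)\le h(\tilde{\mathbf x}_k)-h(\mathbf z_k)+n\log\frac{\det(\overline{\mathbf C}_k+\mathbf H_{k,k}\mathbf D_k\mathbf H_{k,k}^{\mathcal H})}{\det\mathbf D_k}.\tag{8}
$$

*Step 2: moving noise to the transmitters.* Define

$$
\hat{\mathbf x}_k:=\frac{\tilde{\mathbf x}_k}{\sqrt{1+t}},\qquad\hat{\mathbf z}_k:=\sum_{j\ne k}\mathbf H_{k,j}\hat{\mathbf x}_j+\mathbf n_k.
$$

The $\hat{\mathbf x}_k$ are independent and have finite entropies. Their time-averaged covariances are $(\boldsymbol\Sigma+\mathbf D)/(1+t)$. This is a convex combination of $\boldsymbol\Sigma$ and $\mathbf D/t$, so it lies in $\mathcal Q$.

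Let $\mathbf w:=\sum_{j\ne k}\mathbf H_{k,j}\mathbf x_j$. Then $\sqrt{1+t}\,\hat{\mathbf z}_k=\mathbf w+\mathbf n'$, where $\mathbf n'$ is Gaussian and independent of $\mathbf w$. By (2), the covariance of $\mathbf n'$ lies between $\mathbf I$ and $(1+2t)\mathbf I$. Data processing gives

$$
\begin{aligned}
h(\mathbf w+\mathbf n')&=I(\mathbf w;\mathbf w+\mathbf n')+h(\mathbf n')\\
&\le I(\mathbf w;\mathbf w+\mathbf n_k)+nN_k\log(1+2t)\\
&=h(\mathbf z_k)+nN_k\log(1+2t).
\end{aligned}
$$

Thus

$$
-h(\mathbf z_k)\le-h(\hat{\mathbf z}_k)-nN_k\log(1+t)+nN_k\log(1+2t).
$$

Also $h(\tilde{\mathbf x}_k)=h(\hat{\mathbf x}_k)+nM_k\log(1+t)$. Inserting both relations in (8) and using (3),

$$
n(R_k-\delta_k)-o(n)\le h(\hat{\mathbf x}_k)-h(\hat{\mathbf z}_k)+nb_k.\tag{9}
$$

*Step 3: weighted sums.* Fix weights $w_k>0$. Apply Proposition 1 to the $\hat{\mathbf x}_k$, with $a_k=c_k=w_k$, $\mathbf A_{j,k}=\mathbf H_{j,k}$ for $j\ne k$, and $\mathbf A_{k,k}=\mathbf 0$. Summing (9) and letting $n\to\infty$ gives

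$$
\sum_kw_k(R_k-\delta_k)\le\max_{\mathbf Q\in\mathcal Q}\sum_kw_kr_k(\mathbf Q).\tag{10}
$$

By continuity, (10) holds on all of $\mathcal C$.

*Step 4: a single design.* Let $\mathcal P$ be the set of $\boldsymbol\xi\in\mathbb R^K$ such that some positive definite $\mathbf Q\in\mathcal Q$ has $\xi_k\le r_k(\mathbf Q)$ for all $k$. By Lemma 1, $\mathcal P$ is convex. It is closed because $\mathcal Q$ is compact and a lower bound on $r_k$ keeps $\det\mathbf Q_k$ away from zero.

If $(R_k-\delta_k)_k\notin\mathcal P$, a hyperplane strictly separates this point from $\mathcal P$. Its normal is nonnegative, since $\mathcal P$ is closed downward. Each $r_k$ is bounded above, so the separation survives a small increase of all coordinates of the normal. This contradicts (10). The second inequality of the theorem is (1). ∎

No time sharing is needed. The gap is also specific to each link: for a given quiet design, a link that suffers strong interference enlarges only its own $\delta_k$.

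**Corollary 1.** *In a square network, every point of $\mathcal C$ is within*

$$
2M_k\log_2\big(1+\sqrt{2\theta}\big)\ \text{bits}
$$

*of the rate $\rho_k(\mathbf Q)$ of a single feasible design, simultaneously for all $k$.*

*Proof:* For every $t>0$, the design $\mathbf D=(t/\theta)\mathbf D^\circ$ is $t$-quiet, and $\overline{\mathbf C}_k=(\theta/t)\mathbf H_{k,k}\mathbf D_k\mathbf H_{k,k}^{\mathcal H}$. Since $b_k\ge\log\det(\mathbf H_{k,k}^{\mathcal H}\mathbf H_{k,k})$, (3) gives

$$
\delta_k\le M_k\log\big[(1+\theta/t)(1+2t)\big].
$$

Choose $t=\sqrt{\theta/2}$. ∎

Under (5), this recovers the theorem of [8] with an $O(\log K)$ gap. For $\theta\le1$, the gap is below $2.55$ bits per antenna for every $K$. It tends to zero as $\theta\to0$.

### C. Uncertain CR-to-CR Channels

Suppose that the channels into receiver $k$, denoted $\mathbf H=(\mathbf H_{k,1},\dots,\mathbf H_{k,K})$, are only known to lie in a nonempty set $\mathcal U_k$, such as a product of norm balls. Codes must be reliable for every member of every set. Write $r_k(\mathbf Q;\mathbf H)$, $\rho_k(\mathbf Q;\mathbf H)$ and $\delta_k(\mathbf H)$ for the corresponding quantities.

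**Theorem 2.** *Let $\mathbf D$ satisfy (2) for all admissible channels. For every reliably achievable rate tuple, there is one $\mathbf Q\in\mathcal Q$ with*

$$
R_k\le\rho_k(\mathbf Q;\mathbf H)+\delta_k(\mathbf H)\quad\text{for all }k\text{ and all }\mathbf H\in\mathcal U_k.
$$

*Proof:* First let the sets be finite, and regard each pair $j=(k,\mathbf H)$ as a receiver. Inequality (9) holds for every pair, with the same vectors $\hat{\mathbf x}_k$. Give the pairs weights $c_j>0$, and let $a_k$ be the total weight of the pairs belonging to link $k$. Proposition 1 then yields (10), summed over pairs. Step 4, with one coordinate per pair, gives a design with

$$
R_k\le r_k(\mathbf Q;\mathbf H)+\delta_k(\mathbf H)\quad\text{for every pair}.
$$

In general, each such inequality defines a closed subset of $\mathcal Q$, with $r_k=-\infty$ when $\mathbf Q_k$ is singular. Every finite family of these subsets has a common point. By compactness, all of them do. Now apply (1). ∎

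### D. Parallel Channels

**Corollary 2.** *Suppose that all channels are $M\times M$ diagonal matrices, and that $\mathcal Q$ is closed under taking diagonal parts. Then the design in Theorem 1 can be chosen diagonal.*

*Proof:* Maximize $F$ over diagonal designs. The gradient at the maximizer is diagonal, so (7) holds for every $\mathbf Q'\in\mathcal Q$. Proposition 1 therefore gives (10) with the maximum restricted to diagonal designs. The curves of Lemma 1 preserve diagonality, so Step 4 applies within this class. ∎

If each carrier has a unit power limit and satisfies (5), one may take $P_k=M$, and then $\theta\le MK^2$. Separate power control on each carrier thus attains the whole capacity region within a gap independent of the channel gains. Neither the invertibility condition of [10] nor its restriction to the sum rate is needed.

## IV. Distributed Robust CR Beamforming

### A. Parallel Interference Pricing

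Fix weights $w_k>0$ and let $f:=\sum_kw_kr_k$. Algorithm 1 linearizes the convex terms $-\log\det\mathbf C_j$, in the spirit of [1], [2]. Because it works with the surrogate rates, all links can update at once.

---

**Algorithm 1** Robust weighted sum-rate beamforming

1. Initialize $\mathbf Q^{(0)}=\mathbf 0$, and repeat Steps 2–4 for $n=0,1,\dots$
2. Each receiver $j$ measures $\mathbf C_j=\mathbf C_j(\mathbf Q^{(n)})$ and broadcasts $w_j\mathbf C_j^{-1}$.
3. Each transmitter $k$ forms the price $\boldsymbol\Pi_k=\sum_{j\ne k}w_j\mathbf H_{j,k}^{\mathcal H}\mathbf C_j^{-1}\mathbf H_{j,k}$.
4. The transmitters update

$$
\mathbf Q^{(n+1)}=\arg\max_{\mathbf Q\in\mathcal Q}\sum_k\big[w_k\log\det\mathbf Q_k-\operatorname{Tr}\{\boldsymbol\Pi_k\mathbf Q_k\}\big].\tag{11}
$$

---

With per-link limits, (11) splits into $K$ local determinant maximizations. Their robust constraints are the linear matrix inequalities of [1, Prop. 1]. An aggregate limit couples these convex problems through one scalar multiplier, which can be found by bisection. Every iterate is feasible, and the algorithm needs neither $\mathbf D$ nor $\theta$.

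### B. Convergence

Choose $\kappa>0$ such that each link, transmitting alone with covariance $\kappa P_k\mathbf I$, is feasible. Define

$$
W:=\sum_kw_k\max\{M_k,N_k\},\qquad\Delta:=\max_k\frac1{w_k}\Big(\frac W\kappa+P_k\sum_{j\ne k}w_j\|\mathbf H_{j,k}\|^2\Big),
$$

and $L:=\max\{1,\log\Delta\}$.

**Theorem 3.** *For any network, any $t$-quiet design, and all $n\ge1$,*

$$
\sum_kw_k\rho_k(\mathbf Q^{(n+1)})\ \ge\ \max_{\mathbf R\in\mathcal C}\sum_kw_kR_k-\sum_kw_k\delta_k-\frac{4L^2W}{n}.
$$

Thus $O(L^2/\varepsilon)$ rounds bring the algorithmic loss below $\varepsilon$ per weighted antenna. The network size and the channel strengths enter only through $\log\Delta$.

*Proof:* Let $\mathbf Q^\star$ maximize $f$, and put $e_n:=f(\mathbf Q^\star)-f(\mathbf Q^{(n)})$. By (1) and (10), it suffices to show that $e_{n+1}\le4L^2W/n$.

*Range of the iterates.* Each of $\mathbf Q^\star,\mathbf Q^{(1)},\mathbf Q^{(2)},\dots$ satisfies (7) with $\boldsymbol\Lambda_k=w_k\mathbf Q_k^{-1}-\boldsymbol\Pi_k\succeq\mathbf 0$, for some prices obeying

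$$
\mathbf 0\preceq\boldsymbol\Pi_k\preceq\sum_{j\ne k}w_j\mathbf H_{j,k}^{\mathcal H}\mathbf H_{j,k}.
$$

Test (7) with the design in which only link $k$ transmits, with covariance $\kappa P_k\mathbf I$. This gives

$$
\kappa P_k\operatorname{Tr}\boldsymbol\Lambda_k\le\sum_l\operatorname{Tr}\{\boldsymbol\Lambda_l\mathbf Q_l\}\le W.
$$

Since $w_k\mathbf Q_k^{-1}=\boldsymbol\Lambda_k+\boldsymbol\Pi_k$, all these designs satisfy

$$
(P_k/\Delta)\mathbf I\preceq\mathbf Q_k\preceq P_k\mathbf I.
$$

*Progress in one round.* Fix $n\ge1$. Let $\mathbf Q(\tau)$ be the curve of Lemma 1 from $\mathbf Q^{(n)}$ to $\mathbf Q^\star$, so that $\|\mathbf S_k\|\le L$. With the prices at $\mathbf Q^{(n)}$, set $\widetilde{\boldsymbol\Pi}_k:=(\mathbf Q_k^{(n)})^{1/2}\boldsymbol\Pi_k(\mathbf Q_k^{(n)})^{1/2}$. Then

$$
\sum_k\operatorname{Tr}\widetilde{\boldsymbol\Pi}_k=\sum_jw_j\operatorname{Tr}\{\mathbf C_j^{-1}(\mathbf C_j-\mathbf I)\}\le W.
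$$

The derivative of $f(\mathbf Q(\tau))$ at zero is

$$
g=\sum_k\big(w_k\operatorname{Tr}\mathbf S_k-\operatorname{Tr}\{\widetilde{\boldsymbol\Pi}_k\mathbf S_k\}\big).
$$

Concavity gives $e_n\le g$, and the preceding bounds give $g\le2LW$.

Up to an additive constant, the objective of (11) is a lower bound on $f$ that is exact at $\mathbf Q^{(n)}$. Comparing its maximizer with the feasible design $\mathbf Q(\tau)$ yields

$$
f(\mathbf Q^{(n+1)})-f(\mathbf Q^{(n)})\ge\tau g-\sum_k\operatorname{Tr}\{\widetilde{\boldsymbol\Pi}_k(e^{\tau\mathbf S_k}-\mathbf I-\tau\mathbf S_k)\}.
$$

For $|x|\le1$ we have $e^x-1-x\le x^2$. Hence, for $\tau\le1/L$, the right side is at least $\tau e_n-\tau^2L^2W$. The choice $\tau=e_n/(2L^2W)$ is admissible and gives

$$
e_{n+1}\le e_n-\frac{e_n^2}{4L^2W}.
$$

Unless the error is already zero, $1/e_{n+1}\ge1/e_n+1/(4L^2W)$. Summing over the rounds proves the claim. ∎

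**Remark 3** *(Related iterations).* Update (11) is a constrained relative of the scaling iterations used to compute Brascamp–Lieb constants [18]. The use of geodesic convexity to obtain global rates for concave-convex procedures appears in [19].

### C. Total Mean-Square Error

In a square network with optimal linear receivers, the objective of [1], with weights added, is

$$
\operatorname{MSE}(\mathbf Q)=\sum_kw_k\operatorname{Tr}\big\{\mathbf C_k(\mathbf Q)\big(\mathbf H_{k,k}\mathbf Q_k\mathbf H_{k,k}^{\mathcal H}+\mathbf C_k(\mathbf Q)\big)^{-1}\big\}.
$$

For positive definite designs, it is bounded above by

$$
\Phi(\mathbf Q):=\sum_kw_k\operatorname{Tr}\big\{\mathbf C_k(\mathbf Q)\big(\mathbf H_{k,k}\mathbf Q_k\mathbf H_{k,k}^{\mathcal H}\big)^{-1}\big\}.
$$

**Theorem 4.** *In a square network, every stationary point $\mathbf Q^\sharp$ of the problem $\min_{\mathcal Q}\Phi$ satisfies*

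$$
\operatorname{MSE}(\mathbf Q^\sharp)\le(1+2\theta)\min_{\mathbf Q\in\mathcal Q}\operatorname{MSE}(\mathbf Q).
$$

*Proof:* Join $\mathbf Q^\sharp$ to any positive definite feasible design by the curve of Lemma 1. The curve is feasible, so $\Phi$ has a nonnegative initial derivative along it. Since $\Phi$ is convex along the curve, $\mathbf Q^\sharp$ minimizes $\Phi$ globally.

Given any $\mathbf Q\in\mathcal Q$, let $\mathbf Q':=(\mathbf Q+\mathbf D^\circ)/(1+\theta)$, which belongs to $\mathcal Q$. By (2) and (4),

$$
\begin{aligned}
(1+\theta)\mathbf C_k(\mathbf Q')&\preceq\mathbf C_k(\mathbf Q)+2\theta\mathbf I\preceq(1+2\theta)\mathbf C_k(\mathbf Q),\\
(1+\theta)\mathbf H_{k,k}\mathbf Q_k'\mathbf H_{k,k}^{\mathcal H}&\succeq\mathbf H_{k,k}\mathbf Q_k\mathbf H_{k,k}^{\mathcal H}+\mathbf C_k(\mathbf Q).
\end{aligned}
$$

Therefore

$$
\operatorname{MSE}(\mathbf Q^\sharp)\le\Phi(\mathbf Q^\sharp)\le\Phi(\mathbf Q')\le(1+2\theta)\operatorname{MSE}(\mathbf Q).\qquad∎
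$$

With per-link limits, such a point can be found by round-robin updates as in [1]. Each block of $\Phi$ has the strictly convex form $\operatorname{Tr}\{\mathbf A\mathbf Q_k^{-1}\}+\operatorname{Tr}\{\mathbf B\mathbf Q_k\}$, with $\mathbf A\succ\mathbf 0$, and the sublevel sets of $\Phi$ are compact sets of positive definite designs. For smooth, blockwise strictly convex functions on products of compact convex sets, every limit point of cyclic exact minimization is stationary [20, Sec. 2.7].

## V. Limits of the Guarantees

The following examples use unit power limits and no PU. The first shows that the leading term of Corollary 1 is exact.

**Proposition 2.** *There is a sequence of three-link scalar networks, with $\theta\to\infty$, in which every design falls short of the sum capacity by at least $(1-o(1))\log\theta$ per link.*

*Proof:* Let all direct power gains equal $S$ and all cross power gains equal $S^{3/5}$, with positive real coefficients. Then $\theta=\Theta(S^{1/5})$.

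Given any powers, consider the links whose signal-to-interference-plus-noise ratio exceeds one. If there are $m\ge2$ of them, arrange them in a cycle and keep only the next link's interference in each ratio. The product of their ratios is then at most $S^{2m/5}$. If $m\le1$, the sum rate is at most $\log S+O(1)$. In both cases,

$$
\sum_k\rho_k\le\tfrac65\log S+O(1).
$$

Jafar and Vishwanath [21] proved that the symmetric real channel with cross exponent $\alpha\in[1/2,2/3]$ has $\alpha$ generalized degrees of freedom per user, for any number of users. Apply this to the real and imaginary parts. Along a sequence $S\to\infty$, the sum capacity is $(9/5-o(1))\log S$. The difference is $(1/5-o(1))\log S$ per link. ∎

Theorem 1 allows arbitrary antenna numbers, but its gap is generally large when spare antennas carry strong interference. The next example shows that the conclusion of Corollary 1 can then fail.

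**Proposition 3.** *There are six-link networks, with single-antenna transmitters and at most two antennas per receiver, that have both of the following properties.*

1. *Every link reaches 0 dB against full-power interference while using vanishing power and causing vanishing interference.*
2. *The sum capacity exceeds $\max_{\mathbf Q}\sum_k\rho_k(\mathbf Q)$ by an unbounded amount.*

*Proof:* Let $A\to\infty$ and $S=A^3$. Links $u=1,2,3$ are scalar, have power gain $S$, and receive no interference. For each pair $u<v$, add a link that causes no interference and has direct channel $\sqrt S(1,1)^T$. Its receiver hears $u$ through $\sqrt A\,\mathbf e_1$ and $v$ through $\sqrt A\,\mathbf e_2$. Powers $O(A/S)$ suffice for 0 dB and cause interference $O(A^2/S)$. This proves the first property.

For a design with powers $p_u$, put $\xi_u:=\log(1+Ap_u)$. Link $u$ has rate at most $\log(S/A)+\xi_u$. The link of the pair $(u,v)$ has rate at most $\log(3S)-\min\{\xi_u,\xi_v\}$. Since

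$$
\sum_u\xi_u-\sum_{u<v}\min\{\xi_u,\xi_v\}=\max_u\xi_u-\min_u\xi_u\le\log(1+A),
$$

the sum rate is at most $6\log S-2\log A+O(1)$.

Now let link $u$ send $e^{\mathrm iu\pi/3}g_u+v_u$, where $g_u$ is real Gaussian with variance $1/2$ and $v_u\sim\mathcal{CN}(0,1/(2A))$. Its rate is $\log S-\frac12\log A-O(1)$. Each two-antenna receiver projects out the two real directions occupied by $g_u$ and $g_v$. The phases differ modulo $\pi$, so both real dimensions of its desired signal survive, and the remaining noise is $O(1)$. Its rate is therefore $\log S-O(1)$. The total is $6\log S-\frac32\log A-O(1)$, which exceeds the previous bound by $\frac12\log A-O(1)$. ∎

## VI. Concluding Summary

Robust beamforming was compared with the capacity region of a MIMO interference network, and an explicit gap was established for all channel matrices. In square networks it is at most $2\log_2(1+\sqrt{2\theta})$ bits per antenna. Hence, when $\theta$ is bounded, neither interference decoding nor structured coding can gain more than a constant per antenna. A parallel pricing algorithm attains this guarantee while protecting the PU throughout, and a related design approximates the minimum total MSE globally.

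The results do not determine capacity when the gap (3) is large. Section V shows that schemes other than the beamforming designs considered here can then do substantially better.

## Appendix

### A. Proof of Lemma 1

Convexity of the scalar exponential gives $e^{\tau\mathbf S_k}\preceq(1-\tau)\mathbf I+\tau e^{\mathbf S_k}$. Thus $\mathbf Q(\tau)\preceq(1-\tau)\mathbf Q+\tau\mathbf Q'$, and feasibility follows from (Q1) and (Q2).

The function $\log\det\mathbf Q_k(\tau)$ is affine in $\tau$. Diagonalizing the matrices $\mathbf S_j$ gives

$$
\mathbf C_k(\mathbf Q(\tau))=\sum_ie^{\tau s_i}\mathbf p_i\mathbf p_i^{\mathcal H},
$$

for fixed vectors $\mathbf p_i$ and real numbers $s_i$, where the noise terms have $s_i=0$. By the Cauchy–Binet formula, the determinant is a nonnegative combination of exponentials in $\tau$. Its logarithm is therefore convex, and $r_k$ is concave.

In a square network, $(\mathbf H_{k,k}\mathbf Q_k(\tau)\mathbf H_{k,k}^{\mathcal H})^{-1}$ has an expansion of the same form. The trace of the product of the two expansions is again a nonnegative combination of exponentials, and so is convex. ∎

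### B. Proof of Lemma 2

The argument follows the estimation-theoretic proof of the entropy power inequality in [22].

For $\mathbf u\in\mathbb C^m$ with finite second moment, let $\mathbf y_s=\sqrt s\,\mathbf u+\mathbf n$, with independent $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I)$. Define

$$
\mathbf e_s(\mathbf u):=\mathbb E[\mathbf u\mid\mathbf y_s]-\frac{\sqrt s}{1+s}\mathbf y_s.
$$

We first derive the following special case of the mismatched-estimation formula [23]:

$$
\mathcal D(\mathbf u)=\int_0^\infty\mathbb E\|\mathbf e_s(\mathbf u)\|^2\,ds.\tag{12}
$$

The identity of [24] states that $\frac d{ds}h(\mathbf y_s)=\operatorname{mmse}(s)$, where $\operatorname{mmse}(s):=\mathbb E\|\mathbf u-\mathbb E[\mathbf u\mid\mathbf y_s]\|^2$. By (6),

$$
\frac d{ds}\mathcal D\Big(\frac{\mathbf y_s}{\sqrt{1+s}}\Big)=\frac{\mathbb E\|\mathbf u\|^2+sm}{(1+s)^2}-\operatorname{mmse}(s).
$$

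The first term equals $\mathbb E\|\mathbf u-\frac{\sqrt s}{1+s}\mathbf y_s\|^2$. By orthogonality, the difference is $\mathbb E\|\mathbf e_s(\mathbf u)\|^2$.

The divergence on the left is zero at $s=0$. It never exceeds $\mathcal D(\mathbf u)$, by data processing, and its lower limit as $s\to\infty$ is at least $\mathcal D(\mathbf u)$, by lower semicontinuity. This proves (12).

Now fix $j$. Write $\mathbf t_j=\sum_{k=0}^K\mathbf B_{j,k}\mathbf u_k$, where $\mathbf u_0$ is an independent standard Gaussian vector and

$$
\mathbf B_{j,0}:=\Big(\mathbf I-\sum_{k\ge1}\mathbf B_{j,k}\mathbf B_{j,k}^{\mathcal H}\Big)^{1/2}.
$$

Form observations $\mathbf y_{k,s}=\sqrt s\,\mathbf u_k+\mathbf n_k$ with independent noises. Since $\sum_{k\ge0}\mathbf B_{j,k}\mathbf B_{j,k}^{\mathcal H}=\mathbf I$, the vector $\mathbf y:=\sum_{k\ge0}\mathbf B_{j,k}\mathbf y_{k,s}$ is $\sqrt s\,\mathbf t_j$ plus standard Gaussian noise. Also $\mathbf e_s(\mathbf u_0)=\mathbf 0$. Conditioning first on all the observations and then on $\mathbf y$ gives

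$$
\mathbf e_s(\mathbf t_j)=\mathbb E\Big[\sum_{k\ge1}\mathbf B_{j,k}\mathbf e_s(\mathbf u_k)\ \Big|\ \mathbf y\Big].
$$

The vectors $\mathbf e_s(\mathbf u_k)$ are independent and have zero means. Jensen's inequality and the hypothesis therefore yield

$$
\sum_jc_j\mathbb E\|\mathbf e_s(\mathbf t_j)\|^2\le\sum_{k\ge1}\sum_jc_j\mathbb E\|\mathbf B_{j,k}\mathbf e_s(\mathbf u_k)\|^2\le\sum_{k\ge1}a_k\mathbb E\|\mathbf e_s(\mathbf u_k)\|^2.
$$

Integrating over $s$ and applying (12) completes the proof. ∎

## References

[1] Y. Zhang, E. Dall'Anese, and G. B. Giannakis, "Distributed optimal beamformers for cognitive radios robust to channel uncertainties," *IEEE Trans. Signal Process.*, 2012; arXiv:1209.1180.

[2] S.-J. Kim and G. B. Giannakis, "Optimal resource allocation for MIMO ad hoc cognitive radio networks," *IEEE Trans. Inf. Theory*, 2011.

[3] Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, "An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel," *IEEE Trans. Signal Process.*, 2011.

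[4] Z.-Q. Luo and S. Zhang, "Dynamic spectrum management: Complexity and duality," *IEEE J. Sel. Topics Signal Process.*, 2008.

[5] S. Karmakar and M. K. Varanasi, "The capacity region of the MIMO interference channel and its reciprocity to within a constant gap," *IEEE Trans. Inf. Theory*, 2013.

[6] X. Shang, B. Chen, G. Kramer, and H. V. Poor, "Capacity regions and sum-rate capacities of vector Gaussian interference channels," *IEEE Trans. Inf. Theory*, 2010.

[7] V. S. Annapureddy and V. V. Veeravalli, "Sum capacity of MIMO interference channels in the low interference regime," *IEEE Trans. Inf. Theory*, 2011.

[8] C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, "On the optimality of treating interference as noise," *IEEE Trans. Inf. Theory*, 2015.

[9] C. Geng and S. A. Jafar, "On the optimality of treating interference as noise: Compound interference networks," *IEEE Trans. Inf. Theory*, 2016.

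[10] H. Sun and S. A. Jafar, "On the optimality of treating interference as noise for $K$-user parallel Gaussian interference networks," *IEEE Trans. Inf. Theory*, 2016.

[11] C. Geng and S. A. Jafar, "On the optimality of zero-forcing and treating interference as noise for $K$-user MIMO interference channels," in *Proc. IEEE ISIT*, 2016.

[12] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[13] V. Anantharam, V. Jog, and C. Nair, "Unifying the Brascamp–Lieb inequality and the entropy power inequality," *IEEE Trans. Inf. Theory*, 2022.

[14] J. Bennett, A. Carbery, M. Christ, and T. Tao, "The Brascamp–Lieb inequalities: Finiteness, structure and extremals," *Geom. Funct. Anal.*, 2008.

[15] E. A. Carlen and D. Cordero-Erausquin, "Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities," *Geom. Funct. Anal.*, 2009.

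[16] A. Wiesel, "Geodesic convexity and covariance estimation," *IEEE Trans. Signal Process.*, 2012.

[17] M. Chiang, C. W. Tan, D. P. Palomar, D. O'Neill, and D. Julian, "Power control by geometric programming," *IEEE Trans. Wireless Commun.*, 2007.

[18] A. Garg, L. Gurvits, R. Oliveira, and A. Wigderson, "Algorithmic and optimization aspects of Brascamp–Lieb inequalities, via operator scaling," *Geom. Funct. Anal.*, 2018.

[19] M. Weber and S. Sra, "Global optimality for Euclidean CCCP under Riemannian convexity," in *Proc. ICML*, 2023.

[20] D. P. Bertsekas, *Nonlinear Programming*, 2nd ed. Athena Scientific, 1999.

[21] S. A. Jafar and S. Vishwanath, "Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel," *IEEE Trans. Inf. Theory*, 2010.

[22] S. Verdú and D. Guo, "A simple proof of the entropy-power inequality," *IEEE Trans. Inf. Theory*, 2006.

[23] S. Verdú, "Mismatched estimation and relative entropy," *IEEE Trans. Inf. Theory*, 2010.

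[24] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.
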